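\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\title{Thompson-like characterization of extension-closed classes for products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\X}{\mathcal{X}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\fpr}{fpr}

\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{te}{Theorem}
\newtheorem*{teo}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{exa}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let the finite group $G=AB$ be the product of subgroups $A$ and $B$. Hauck, Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos proved that $[A,B]$ is soluble if and only if $\langle a,b\rangle$ is soluble for all $a\in A$, $b\in B$. We show that every composition factor of $[A,B]$ is a composition factor of some $\langle a,b\rangle$. The criterion therefore holds for every class of groups that is closed under subgroups, quotients and extensions and contains the relevant groups of prime order, for instance for $\pi$-separable groups. One of $a$, $b$ can be taken of prime power order, but in general not both. The main step is a generation theorem: if an almost simple group is the product of two core-free subgroups, then two elements of coprime prime power orders, one from each factor, generate a subgroup containing the socle.
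\end{abstract}

\section{Introduction}

All groups in this paper are finite. Many properties of a group can be read off from its two-generated subgroups. The model for such results is Thompson's theorem \cite{T}, by which insolubility is always witnessed by two elements. Later work showed that one of the two elements can be prescribed, and that solubility plays no special role. Let us call a non-empty class $\X$ of groups \emph{complete} if it is closed under subgroups, quotients and extensions, and write $G_\X$ for the largest normal $\X$-subgroup of a group $G$.

\begin{teo}\textup{(Guralnick, Kunyavski\u{\i}, Plotkin, Shalev \cite{GKPS}; see also \cite[Theorem 5.12]{GKP})}
Let $\X$ be a complete class containing all groups of prime order. An element $x$ of a group $G$ lies in $G_\X$ if and only if $\langle x,y\rangle\in\X$ for all $y\in G$.
\end{teo}

Another criterion for membership in a complete class is \cite[Theorem C]{DGHP}. For factorized groups, questions of this type are expressed by the following notion.

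\begin{de}\textup{(Carocca \cite{C96})}
Subgroups $A$ and $B$ of a group are \emph{$\X$-connected} if $\langle a,b\rangle\in\X$ whenever $a\in A$ and $b\in B$.
\end{de}

For the class $\So$ of soluble groups, connected products are completely understood.

\begin{teo}\textup{(Hauck, Kazarin, Mart\'{\i}nez-Pastor, P\'erez-Ramos \cite{HKMP})}
The factors of a group $G=AB$ are $\So$-connected if and only if $[A,B]\le G_\So$. It suffices to test pairs $a\in A$, $b\in B$ of coprime prime power orders.
\end{teo}

In \cite{GHKMP} this was used to describe connected products for several classes of soluble groups. For complete classes containing insoluble groups we know of no earlier result on arbitrary factorizations. The theorem below covers all complete classes. We write $\pi(G)$ for the set of prime divisors of $|G|$, and we count $1$ as a prime power.

\begin{main}
Let $G=AB$ be the product of subgroups $A$ and $B$. Then every composition factor of $[A,B]$ is isomorphic to a composition factor of $\langle a,b\rangle$ for some $a\in A$ and $b\in B$, at least one of which has prime power order. For every complete class $\X$ the following are equivalent:
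\begin{itemize}
\item[(1)] $A$ and $B$ are $\X$-connected.
\item[(2)] $\langle a,b\rangle\in\X$ whenever $a\in A$, $b\in B$ and at least one of $a,b$ has prime power order.
\item[(3)] $[A,B]\le G_\X$, and $\X$ contains the group of order $p$ for each $p\in\pi(G)$.
\end{itemize}
\end{main}

The first theorem quoted above is the case $A=G$, $B=\langle x\rangle$. In (2), ``at least one'' cannot be replaced by ``both'', as an example in Section~3 shows. For $\X=\So$ our reduction, together with a theorem of Guest and Levy \cite{GL}, does give back the whole theorem of \cite{HKMP}, including its last assertion.

The main difficulty lies in almost simple groups, which occupy Section~2. For these, \cite{HKMP} produces an insoluble subgroup $\langle a,b\rangle$, mostly by finding two primes whose product divides the order of no soluble subgroup of the socle. We need $\langle a,b\rangle$ to contain the socle, and we argue differently. A cyclic Sylow subgroup of the socle can be placed inside one of the factors. Its generator is then paired with an almost arbitrary element of the other factor by means of a theorem of Gow on products of conjugacy classes. The combination of Gow's theorem with information on overgroups of semisimple elements is taken from Guralnick and Malle \cite{GM1,GM2}. Section~3 contains the reduction to almost simple groups, two steps of which follow \cite{HKMP}, and some consequences. The results we cite depend on the classification of finite simple groups.

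\section{The case of almost simple groups}

We prove the following sharpening of \cite[Theorem 1]{HKMP}.

\begin{te}\label{as}
Let $N$ be a non-abelian simple group and $N\le G=AB\le\Aut(N)$, where neither $A$ nor $B$ contains $N$. Then there are distinct primes $u,v$, a $u$-element $a\in A$ and a $v$-element $b\in B$ such that $N\le\langle a,b\rangle$.
\end{te}

We have $AN\cap BN=(A\cap BN)(B\cap AN)$, and both factors supplement $N$ in this group. So we assume throughout the section that $G=AN=BN$. The first lemma is standard.

\begin{lem}\label{basic}
\begin{itemize}
\item[a)] For $g,h\in G$ there is $z\in G$ with $A^g=A^z$ and $B^h=B^z$. Hence it suffices to find $a$ in a conjugate of $A$ and $b$ in a conjugate of $B$.
\item[b)] $|N:A\cap N|$ divides $|B\cap N|\,|\Out(N)|$.
\item[c)] If a prime $r$ does not divide $|\Out(N)|$ and the Sylow $r$-subgroups of $N$ are cyclic, then $A$ or $B$ contains one of them.
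\end{itemize}
\end{lem}

\begin{proof}
a) Write $gh^{-1}=ab$ with $a\in A$, $b\in B$, and put $z=a^{-1}g=bh$.

b) The number $|N:A\cap N|=|G:A|=|B:A\cap B|$ divides $|B|=|B\cap N|\,|G:N|$.

c) Some Sylow $r$-subgroup of $G$ is the product of a subgroup of $A$ and a subgroup of $B$ \cite[Lemma 1.3.3]{AFG}. It lies in $N$ and is cyclic, so it equals one of the two.
\end{proof}

Let $\E$ consist of the simple groups $L_2(q)$, $L_3(q)$ with $q\le 8$, and
\begin{gather*}
L_4(2),\ L_5(2),\ U_3(3),\ U_3(5),\ U_3(8),\ U_4(2),\ U_4(3),\\
Sp_6(2),\ PSp_6(3),\ \Omega_7(3),\ \Omega_8^+(2),\ P\Omega_8^+(3).
\end{gather*}

\begin{lem}\label{ss}
Let $N$ be of Lie type in characteristic $p$ and not isomorphic to a member of $\E$. If the prime $r$ does not divide $|N:A\cap N|$, then $|B\cap N|$ has a prime divisor different from $p$ and $r$.
\end{lem}

\begin{proof}
Suppose that $B\cap N$ is a $\{p,r\}$-group. Then $B$ is soluble, and by Lemma~\ref{basic}\,b) the $p'$-part of $|N:A\cap N|$ divides $|\Out(N)|$. Factorizations with a soluble factor are listed by Li and Xia \cite[Theorem 1.1, Proposition 4.1]{LX}. Since $N\notin\E$, their result shows that $N$ is classical and that $|N:A\cap N|$ is a multiple of one of the numbers $k$ in Table~\ref{tLX}. Each $k$ is prime to $p$ and larger than $|\Out(N)|$, a contradiction.
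\end{proof}

\begin{table}[H]
\centering
\begin{tabular}{|l|l|l|l|}\hline
$N$ & $k$ & \multicolumn{2}{c|}{Rows of \cite{LX}}\\
 & & Table 1.1 & Table 1.2\\ \hline
$L_n(q)$ & $(q^n-1)/(q-1)$ & 1 & 6\\
$L_4(q)$ & $q^2+q+1$ & 2 & 7, 8\\
$PSp_{2m}(q)$, $\Omega_{2m+1}(q)$, $P\Omega^+_{2m}(q)$ & $(q^m-1)/(2,q-1)$ & 3--5, 7--9 & 12--15, 24\\
$U_{2m}(q)$ & $(q^{2m}-1)/(q+1)$ & 6 & \\
$U_4(8)$ & $4617$ & & 21\\ \hline
\end{tabular}
\caption{}\label{tLX}
\end{table}

\begin{de}
An element $x\in N$ is a \emph{Sylow generator} for the prime $r$ if $\langle x\rangle$ is a non-trivial Sylow $r$-subgroup of $N$ and $r$ does not divide $|\Out(N)|$.
\end{de}

An element of a simple group of Lie type in characteristic $p$ is \emph{regular semisimple} if its centralizer has order prime to $p$. Gow's theorem \cite[Theorem 2]{Gow} states that the product of any two conjugacy classes of regular semisimple elements contains every non-trivial $p'$-element. We write $\fpr(y,N/M)$ for the proportion of cosets of $M$ fixed by $y$.

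The next lemma collects our three strategies.

\begin{lem}\label{crit}
Theorem~\ref{as} holds for $N$ if $N$ has a Sylow generator $x$ with one of the following properties.
\begin{itemize}
\item[(S1)] Every $1\ne y\in N$ generates $N$ together with some conjugate of $x$. This holds in particular if $x$ lies in only one maximal subgroup of $N$.
\item[(S2)] Some prime $\ell$ not dividing $|\Out(N)|$ divides the index of every maximal subgroup $M$ containing $x$, and $\sum_M\fpr(y,N/M)<1$ for every $y$ of order $\ell$, the sum being over these $M$.
\item[(S3)] $N\notin\E$ is of Lie type, $x$ is regular semisimple, and there is a regular semisimple $s\in N$ such that no maximal subgroup of $N$ contains both $s$ and a conjugate of $x$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x$ belong to the prime $r$. By Lemma~\ref{basic} and symmetry we may assume $x\in A$, so that $r$ does not divide $|N:A\cap N|$. It suffices to find $b\in B\cap N$ of prime order $\ell\ne r$ which generates $N$ together with a conjugate of $x$.

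(S1) Every proper subgroup of $N$ has index greater than $|\Out(N)|$ (see \cite[\S\S5.1, 5.2]{KL}). So by Lemma~\ref{basic}\,b) some prime $\ell$ divides both $|N:A\cap N|$ and $|B\cap N|$, and any $b\in B\cap N$ of order $\ell$ will do. For the last sentence of (S1), note that no proper subgroup of $N$ contains a non-trivial conjugacy class.

(S2) Here $\ell$ divides $|N:A\cap N|$, so $\ell\neq r$ and $B\cap N$ contains an element $b$ of order $\ell$. The proportion of conjugates of $b$ lying in $M$ is $\fpr(b,N/M)$. Hence some conjugate of $b$ lies in no maximal subgroup containing $x$.

(S3) By Lemma~\ref{ss} there is $b\in B\cap N$ of prime order $\ell\notin\{p,r\}$. Gow's theorem gives $b=x^gs^h$ with $g,h\in N$. Then $\langle x^g,b\rangle=\langle x^g,s^h\rangle=N$.
\end{proof}

We first dispose of some small groups.

\begin{lem}\label{small}
Theorem~\ref{as} holds if $N$ is one of
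\begin{gather*}
A_5,\ A_6,\ A_7,\ L_2(8),\ L_3(4),\ U_3(3),\ U_3(8),\ U_4(2),\ U_4(3),\ U_6(2),\\
Sp_6(2),\ Sp_8(2),\ PSp_6(3),\ \Omega_7(3),\ \Omega_8^-(2),\ G_2(3),
\end{gather*}
or one of $U_3(5)$, $\Omega_8^+(2)$, $P\Omega_8^+(3)$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.6]{GM1}, every non-abelian simple group other than $\Omega_8^+(2)$ has an element $x$ of order prime to $6$ such that each non-trivial element generates the group together with a conjugate of $x$. In the displayed groups, every non-trivial element of order prime to $6$ is a Sylow generator, except for the elements of order $5$ in $Sp_8(2)$ \cite{Atl}. Such an element $x$ cannot generate $Sp_8(2)$ together with a transvection, because the $\langle x\rangle$-orbit of the centre of the transvection spans an invariant subspace of dimension at most $5$. So (S1) applies.

For the last three groups we use (S2) with $\ell=5$. Let $x$ have order $r$ as in Table~\ref{tsmall}. The table lists all maximal subgroups $M$ of order divisible by $r$, the number of their classes, the number of fixed points of $x$ on $N/M$, and an upper bound for the number of fixed points of an element $y$ of order $5$ \cite{Atl}. (For the orthogonal groups, all these actions except the one on the cosets of $A_9$ are, up to automorphisms, actions on $1$-spaces of the natural module. There $x$ has a hyperbolic plane as fixed space, and the fixed space of $y$ is zero or a $4$-space of minus type.) The sums in (S2) are at most
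\[
\tfrac{3\cdot5}{50},\qquad 3\left(\tfrac{10}{120}+\tfrac{2\cdot5}{135}+\tfrac5{960}\right),\qquad \tfrac{6\cdot15}{1080}+\tfrac{3\cdot2\cdot10}{1120},
\]
and each of these is less than $\frac12$.
\end{proof}

\begin{table}[H]
\centering
\begin{tabular}{|l|c|l|c|c|c|c|}\hline
$N$ & $r$ & $M$ & Index & Classes & fix$(x)$ & fix$(y)\le$\\ \hline
$U_3(5)$ & 7 & $A_7$ & 50 & 3 & 1 & 5\\ \hline
$\Omega_8^+(2)$ & 7 & $Sp_6(2)$ & 120 & 3 & 1 & 10\\
 & & $2^6{:}A_8$ & 135 & 3 & 2 & 5\\
 & & $A_9$ & 960 & 3 & 1 & 5\\ \hline
$P\Omega_8^+(3)$ & 13 & $\Omega_7(3)$ & 1080 & 6 & 1 & 15\\
 & & $3^6{:}L_4(3)$ & 1120 & 3 & 2 & 10\\ \hline
\end{tabular}
\caption{}\label{tsmall}
\end{table}

From now on $N$ is none of the groups in Lemma~\ref{small}.

\subsection{Alternating groups}

Let $N=A_n$ with $n\ge8$, so that $G\le S_n$. There is a prime $r$ with $n/2<r\le n-3$. For $n\le16$ one of $5,7,11$ works, and for $n\ge17$ the interval $(n/2,n]$ contains at least three primes \cite{Ra}. We may assume that $r$ divides $|A|$, so that $A$ contains an $r$-cycle $x$. A transitive group containing an $r$-cycle is primitive because $r>n/2$, and it then contains $A_n$ by Jordan's theorem \cite[Theorem 3.3E]{DM}.

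Hence $A$ is intransitive, and it fixes a subset of size $k$ with $0<k<n$. Since $G=AB$, the group $B$ is transitive on the $k$-subsets. An orbit of $B$ on points therefore meets all $k$-subsets in the same number of points, which forces $B$ to be transitive. By the theorem of Fein, Kantor and Schacher \cite{FKS}, $B$ contains a fixed-point-free element $b$ of prime power order. As $r$ does not divide $n$, this order is prime to $r$.

The element $b$ has at most $n/2<r$ cycles. Choose $g\in N$ such that the support of $x^g$ meets all of them. Then $\langle x^g,b\rangle$ is transitive, so it contains $N$. Lemma~\ref{basic}\,a) finishes this case.

\subsection{Classical groups of Lie type}

We work in the quasisimple matrix group $S$ with $S/Z(S)=N$, acting on its natural module $V$ of dimension $n$. The maximal subgroups of $S$ are the preimages of those of $N$. We use the same letter for an element of $N$ and a suitable preimage. A semisimple element is regular if its eigenvalues are pairwise distinct. In the orthogonal groups the eigenvalue $1$ may also have multiplicity $2$.

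\begin{notation}
Let $q=p^f$ with $p$ prime. For $e\ge2$, $r_e$ denotes a prime modulo which $p$ has order $fe$. By Zsigmondy's theorem it exists if $fe\ge3$ and $q^e\ne2^6$. We have $r_e\equiv1\pmod{fe}$, and $q$ has order $e$ modulo $r_e$. If $e\geq3$, then $r_e$ does not divide $|\Out(N)|$.

For $e\ge3$, let $\Phi_e^*$ be the largest divisor of $q^e-1$ prime to all $q^i-1$ with $1\le i<e$. We call $e$ \emph{large} if $\Phi_e^*>2e+1$. By \cite[Lemma 2.1]{GM1}, $e$ is large unless
\begin{equation}\label{notlarge}
\begin{gathered}
q=2,\ e\in\{3,4,6,8,10,12,18,20\};\qquad q=3,\ e\in\{4,6\};\\
q=4,\ e\in\{3,6\};\qquad q=5,\ e=6.
\end{gathered}
\end{equation}
\end{notation}

Whenever we choose a prime $r\neq p$ below, with $q$ of order $e$ modulo $r$, the $e$-th cyclotomic polynomial occurs just once in the order formula of $S$, and the Sylow $r$-subgroups are cyclic. The letter $x$ always denotes a Sylow generator for $r$.

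\subsubsection{Linear groups}

Let $N=L_n(q)$. We omit $L_3(2)\cong L_2(7)$ and $L_4(2)\cong A_8$.

Suppose first that $n=2$, so $q\notin\{4,5,8,9\}$. If $q=p$, take $r=p$. Otherwise take $r=r_2$, chosen so that $x$ has order greater than $5$. This is automatic for $f\ge3$. For $f=2$ it is possible because $(p^2+1)/2>5$ and every prime divisor of this number qualifies as $r_2$. In both cases $r$ does not divide $|\Out(N)|$. By Dickson's list \cite[II.8.27]{Hu}, the only maximal subgroup containing $x$ is $N_N(\langle x\rangle)$, and (S1) applies.

Now let $n\ge3$. Suppose that the order of $y\in S$ divides $\Phi_e^*$, exceeds $2e+1$ and is divisible by some $r_e$. By \cite[Lemmas 2.3, 2.4]{GM1}, the maximal subgroups containing $y$ are among the following.
\begin{itemize}
\item[(L1)] If $e=n$: the normalizers of $SU_n(q^{1/2})$ ($n$ odd), of $Sp_n(q)$ and $\Omega_n^-(q)$ ($n$ even), and of $GL_{n/d}(q^d)\cap S$ for primes $d$ dividing $n$.
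\item[(L2)] If $e=n-1\ge3$: the normalizers of $SU_n(q^{1/2})$ ($n$ even) and of $\Omega_n(q)$ ($nq$ odd), and the stabilizers of $1$-spaces and hyperplanes.
\end{itemize}
In view of \eqref{notlarge}, the following five cases are exhaustive.

\begin{itemize}
\item[\textbf{a)}] \emph{$n\ge4$, $n-1$ is large, and $(n,q)\ne(6,2)$.} Take $r=r_n$, and let $s$ have order $\Phi_{n-1}^*$. No group in (L2) has order divisible by $r$, so (S3) applies.

\item[\textbf{b)}] \emph{$(n,q)=(6,2)$.} Take $r=31$, and let $s$ be irreducible of order $63$. By (L2), every maximal subgroup containing a conjugate of $x$ is reducible, so (S3) applies.

\item[\textbf{c)}] \emph{$(n,q)$ is $(5,2)$, $(7,2)$, $(11,2)$, $(13,2)$, $(19,2)$, $(5,3)$, $(7,3)$ or $(7,5)$.} Take $x$ of order $31$, $127$, $89$, $8191$, $524287$, $11^2$, $1093$ or $19531$, respectively. By (L1), the only maximal subgroup containing $x$ is $N_N(\langle x\rangle)$, so (S1) applies.

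\item[\textbf{d)}] \emph{$n=3$ and $q\ge3$ is not a square.} We can choose $r=r_3$ so that $x$ has order greater than $7$. This is automatic for $f\ge3$. For $f=1$ it holds because $\Phi_3^*>7$ and all prime divisors of $\Phi_3^*$ are at least $7$. Now conclude as in c).

\item[\textbf{e)}] \emph{$(n,q)$ is $(9,2)$, $(21,2)$, $(4,4)$ or $(7,4)$, or $n=3$ and $q\ge9$ is a square.} Take $r=17$, $41$, $7$, $13$ or $r_2$, respectively. Then $r$ does not divide $|\Out(N)|$, and $q$ has order $n-1$ modulo $r$, so $x$ is regular. Here $n$ is large, and we let $s$ have order $\Phi_n^*$. No group in (L1) has order divisible by $r$, so (S3) applies.
\end{itemize}

\subsubsection{Unitary groups}

Let $N=U_n(q)$ with $n\ge4$ even, so $(n,q)\notin\{(4,2),(4,3),(6,2)\}$. Let $s$ have order $\Phi_{2n-2}^*$. It is irreducible on a non-degenerate hyperplane, and hence regular. By \cite[Lemma 2.6]{GM1}, a maximal subgroup containing $s$ is the stabilizer of a non-degenerate $1$-space, or is of type $A_7$ with $(n,q)=(4,5)$.

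Take $r=r_n$ if $4$ divides $n$, and $r=r_{n/2}$ otherwise; for $(n,q)=(6,4)$ take $r=7$. Then $r$ does not divide $|\Out(N)|$, and $-q$ has order $n$ modulo $r$. So $x$ is regular and $r$ does not divide $|GU_{n-1}(q)|$. For $(n,q)=(4,5)$ we have $r=13$, which does not divide $|A_7|$. Thus (S3) applies.

For odd $n$, a factorization as in Theorem~\ref{as} exists only if $N$ is $U_3(3)$, $U_3(5)$, $U_3(8)$ or $U_9(2)$ \cite[Tables 1--3]{LPS}. Only $U_9(2)$ is left, and we take $r=19$. By \cite[Lemma 2.5]{GM1}, the maximal subgroups containing $x$ are of type $GU_3(8).3$ or $J_3$, and their orders are prime to $43$. Let $s$ act with order $43$ on a non-degenerate $7$-space, and with two distinct eigenvalues of order $3$ on its orthogonal complement. Then (S3) applies.

\subsubsection{Symplectic groups in dimension four}

Let $N=PSp_4(q)$ with $q\ge4$. Choose $r=r_4$ so that $x$ has order greater than $9$. This is automatic for $f\ge2$. For $f=1$ it is possible because $\Phi_4^*>5$ and all prime divisors of $\Phi_4^*$ are congruent to $1$ modulo $4$. By \cite[Lemma 2.8]{GM1}, a maximal subgroup of $S$ containing $x$ is of type $Sp_2(q^2).2$, or $q$ is even and it is of type $O_4^-(q)$ or $Sz(q)$. Note that the eigenvalues on $V$ of an element of $Sp_2(q^2)$ have the form $\alpha^{\pm1},\alpha^{\pm q}$.

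Let $\lambda$ and $\mu$ be roots of unity of orders $q+1$ and $q-1$. For odd $q$, let $s$ have eigenvalues $\lambda^{\pm1},\mu^{\pm1}$. Since $\lambda^2$ and $\mu^2$ have different orders, $s^2$ lies in no $Sp_2(q^2)$.

For even $q$, let $s$ have the four distinct eigenvalues $\lambda^{\pm1},\lambda^{\pm2}$. As $s$ has odd order and $\lambda^q=\lambda^{-1}$, it lies in no $Sp_2(q^2).2$. Its order $q+1$ is prime to $|Sz(q)|$. Finally, $V$ is the orthogonal sum of two $s$-irreducible planes, so an $s$-invariant quadratic form polarizing to the symplectic form has plus type. In both cases (S3) applies.

\subsubsection{Symplectic and orthogonal groups: the generic case}

We use the following consequence of the classification in \cite{GPPS}.

\begin{lem}\textup{(\cite[Theorem 2.2]{GM1})}\label{gpps}
Let $n>2$, and let $H\le GL_n(q)$ be irreducible. Suppose that $H$ contains an element whose order divides $\Phi_j^*$ and exceeds $2j+1$, where $j>n/2$ and $j\geq3$. Then one of the following holds:
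\begin{itemize}
\item[(i)] $H$ contains $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$;
\item[(ii)] $H$ preserves an extension field structure on $V$ whose degree divides $(n,j)$;
\item[(iii)] $H$ normalizes $GL_n(q_0)$ for a proper subfield of order $q_0$;
\item[(iv)] $(n,j)$ is $(4,4)$, $(6,6)$ or $(7,6)$;
\item[(v)] $(n,j)$ is $(8,6)$ or $(9,6)$, and $H$ normalizes an absolutely irreducible subgroup of type $U_3(q)$, $SL_2(q^3)$, $Spin_7(q)$ or $SL_3(q^2)$.
\end{itemize}
\end{lem}

Let $t_k$ be an irreducible isometry of order $q^k+1$ of a non-degenerate $2k$-space, which has minus type in the orthogonal case. In the orthogonal case $t_k$ lies in $\Omega$ if $q$ is even, and in $SO\setminus\Omega$ if $q$ is odd. Define $e$ and $s\in S$ by Table~\ref{tgen}, and take $r=r_e$.

\begin{table}[H]
\centering
\begin{tabular}{|l|l|c|l|}\hline
$S$ & Conditions & $e$ & $s$\\ \hline
$Sp_{2m}(q)$ & $m\ge3$ & $2m$ & $t_{m-1}\perp t_1$\\
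$\Omega_{2m+1}(q)$ & $m\ge3$, $q$ odd & $2m$ & $t_{m-1}\perp t_1\perp I_1$\\
$\Omega_{2m}^-(q)$ & $m\ge4$ & $2m$ & $t_{m-1}^2\perp I_2$\\
$\Omega_{2m}^+(q)$ & $m\ge5$ & $2m-2$ & $t_{m-2}\perp t_2$\\ \hline
\end{tabular}
\caption{}\label{tgen}
\end{table}

The element $x$ is irreducible on a non-degenerate $e$-space and trivial on its orthogonal complement. Both $x$ and $s$ are regular, a power of $s$ has order $\Phi_{e-2}^*$, and $e-2>n/2$. To verify (S3), suppose that a maximal subgroup $M$ of $S$ contains $s$ and a conjugate of $x$, which we again call $x$.

\medskip
\textbf{a)} \emph{$M$ is irreducible.} This is clear in the first and third rows of the table. In the second row, a reducible $M$ would fix the $1$-space fixed by $x$, whose orthogonal complement has minus type. But the only $s$-invariant $1$-space has an orthogonal complement of plus type. In the last row, the proper non-zero $x$-invariant subspaces have dimension or codimension at most $2$, whereas those of $s$ have dimension $4$ or $2m-4$.

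This settles $\Omega_{10}^+(2)$, in which every maximal subgroup of order divisible by $17$ is reducible \cite{Atl}. In all other cases $r_{e-2}$ exists and divides $|M|$.

\medskip
\textbf{b)} \emph{$M$ is not of type} (i) \emph{or} (iii). Type (iii) is excluded because $r_e$ divides $|M|$ and $e>n/2$. In type (i), $S$ is symplectic, $q$ is even and $M$ is the stabilizer of a quadratic form \cite[\S4.8]{KL}. This form has minus type because it is $x$-invariant, and plus type because it is $s$-invariant, which is absurd.

\medskip
\textbf{c)} \emph{$M$ is not of type} (ii) \emph{for $j\in\{e,e-2\}$.} Suppose it is, with extension field of prime degree $d$. If $n$ is odd, then $d=3$. The element $x$ is then linear over the extension field, although its fixed space has dimension $1$, a contradiction.

Let $n=2m$. The primes $r_e$ and $r_{e-2}$ exceed $m\ge d$. By \cite[\S4.3]{KL}, they both divide $|GU_m(q)|$, or both divide the order of a symplectic or orthogonal group of dimension $2m/d$ over $\mathbb F_{q^d}$. Consider a prime modulo which $q$ has order $j>m$. If it divides $|GU_m(q)|$, then $j\equiv2\pmod 4$. If it divides the order of a group of the second kind, then $j$ divides a number $2di\le2m$, and so $2d$ divides $j$. Neither conclusion can hold for both $j=e$ and $j=e-2$.

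\medskip
\textbf{d)} \emph{Conclusion.} If $e-2$ is large, apply Lemma~\ref{gpps} with $j=e-2$. Case (iv) does not arise. In case (v) we have $e=8$, but the normalizers in question have order prime to $r_8$.

If $(q,e)$ is $(2,14)$, $(2,22)$, $(3,8)$, $(4,8)$ or $(5,8)$, then $r$ is $43$, $683$, $41$, $257$ or $313$, respectively. So $r>2e+1$, and Lemma~\ref{gpps} with $j=e$ gives a contradiction.

By \eqref{notlarge}, and since the groups of Lemma~\ref{small} and $\Omega_{10}^+(2)$ have been treated, we are left with $q=2$ and $e\in\{10,12,20\}$. Here $r$ is $11$, $13$ or $41$. The maximal subgroups containing $x$ are listed in \cite[Lemmas 2.8--2.10]{GM1}. Those not excluded by a)--c) are almost simple and appear in Table~\ref{tS}.

\begin{table}[H]
\centering
\begin{tabular}{|l|l|c|}\hline
$S$ & Socle of $M$ & Order of $s$\\ \hline
$Sp_{12}(2)$ & $A_{14}$, $L_2(25)$ & 33\\
$Sp_{20}(2)$ & $L_2(41)$ & 513\\
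$\Omega_{10}^-(2)$ & $A_{12}$ & 17\\
$\Omega_{12}^-(2)$ & $A_{13}$, $L_2(13)$, $L_3(3)$ & 33\\
$\Omega_{14}^+(2)$ & $A_{16}$, $L_2(13)$, $G_2(3)$ & 165\\ \hline
\end{tabular}
\caption{}\label{tS}
\end{table}

Unless its socle is $A_{14}$, the group $M$ has no element of the required order. In the remaining case $V$ is the fully deleted permutation module. The eleventh power of an element of order $33$ in $S_{14}$ is a $3$-cycle, which fixes non-zero vectors of $V$, whereas $s^{11}$ fixes none. So $M$ does not exist, and (S3) applies.

\subsubsection{Orthogonal groups of plus type in dimension eight}

Let $N=P\Omega_8^+(q)$ with $q\ge4$. Let $t\in\Omega_4^-(q)$ have order $h=(q^2+1)/(2,q-1)$, and put $s=t\perp t^2$. Since $h$ is odd and $2\not\equiv\pm1,\pm q\pmod h$, the eigenvalues of $s$ are distinct.

No image of $s$ under $\Aut(N)$ stabilizes a subspace of dimension $1$ or $2$. Indeed, $h$ is prime to $q^2-1$, so such an image, lifted to an element of order $h$, would have the eigenvalue $1$. Its other eigenvalues have degree $4$ over $\mathbb F_q$. So it would fix a non-degenerate $4$-space pointwise, and it would not be regular.

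Take $r=r_6$ if $q\ne5$, and $r=31$ if $q=5$. Then $x$ is regular. By Kleidman's classification \cite{Kl} (see also \cite[Table 8.50]{BHR}), a maximal subgroup of $N$ of order divisible by $r$ is one of the following:
\begin{itemize}
\item[-] an image under $\Aut(N)$ of the stabilizer of a subspace of dimension $1$ or $2$;
\item[-] for $q\ne5$, a group $U_3(q).3$, a group $\Omega_8^+(2)$, or a subgroup of $2^6.S_8$.
\end{itemize}
The order of $U_3(q).3$ is prime to $h$. The last two groups have no element of odd order greater than $15$, while $h\ge17$ for $q\ne5$. So none of these subgroups contains $s$, and (S3) applies.

\subsection{Exceptional groups of Lie type}

By \cite{HLS}, $N$ is $G_2(3^f)$, $G_2(4)$ or $F_4(2^f)$, and $G_2(3)$ has been treated. We keep the notation $r_e$. In each case $x$ and $s$ have maximal tori as centralizers, the information on overgroups comes from \cite[Proposition 2.11]{GM1}, and (S3) applies.

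\begin{itemize}
\item[\textbf{a)}] $N=G_2(q)$, $q=3^f\ge9$. Take $r=r_6$, and let $s$ have order $q^2+q+1$. The maximal subgroups containing $s$ are of type $SL_3(q).2$, of order prime to $r$.
\item[\textbf{b)}] $N=G_2(4)$. Take $r=13$, and let $s$ have order $21$. The maximal subgroups containing $x$ are of type $SU_3(4).2$ or $L_2(13)$, and have no element of order $21$.
\item[\textbf{c)}] $N=F_4(q)$, $q=2^f$. Take $r=r_8$, and let $s$ have order $q^4-q^2+1$. The maximal subgroups containing $s$ are of type ${}^3D_4(q).3$, or, for $q=2$, of type ${}^2F_4(2)$ or $L_4(3).2$. Their orders are prime to $r$.
\end{itemize}

\subsection{Sporadic groups}

Let $r$ be the largest prime divisor of $|N|$. It divides $|N|$ exactly once, and $|\Out(N)|\le2$. So every element of order $r$ is a Sylow generator. Woldar \cite{W} proved that $N$ has a class of elements of order $r$ such that every non-trivial element generates $N$ together with a member of this class. Thus (S1) applies.

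\medskip
Theorem~\ref{as} is now proved.\qed

\section{The general case}

We use two more generation theorems. By King \cite{K}, every non-abelian simple group is generated by an involution and an element of prime order. By Guralnick and Kantor \cite{GK}, every non-trivial element of an almost simple group belongs to a pair of elements generating a subgroup that contains the socle.

Recall that $[A,B]$ is normal in $G=AB$. The reduction takes the following form.

\begin{pro}\label{red}
Let $G=AB$, and let $L$ be a non-abelian composition factor of $[A,B]$. Then one of the following holds.
\begin{itemize}
\item[(a)] There are distinct primes $u,v$, a $u$-element $a\in A$ and a $v$-element $b\in B$ such that $L$ is a composition factor of $\langle a,b\rangle$.
\item[(b)] There are subgroups $A_1\le A$, $B_1\le B$ and a homomorphism $\varphi\colon\langle A_1,B_1\rangle\to\Aut(L)$ such that one of $\varphi(A_1)$, $\varphi(B_1)$ contains $\Inn(L)$ and the other is non-trivial.
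\end{itemize}
\end{pro}

\begin{proof}
Fix $L$, and let $G$ be a counterexample of least order. A $u$-element of a homomorphic image of $A$ or $B$ lifts to a $u$-element. Hence (a) and (b) pass from a quotient of $G$ to $G$. They also pass to $G$ from a product of a subgroup of $A$ and a subgroup of $B$. Steps (iii) and (iv) below are adapted from \cite[Section 3]{HKMP}.

\smallskip
(i) \emph{$G$ has a minimal normal subgroup $N=L_1\times\dots\times L_k\le[A,B]$ with all $L_i\cong L$ and $C_G(N)=1$. In particular $A\ne1\ne B$.}

Choose a chief factor $H/K$ of $G$ with $H\le[A,B]$ which is a direct power of $L$, and put $C=C_G(H/K)$. Then $HC/C\cong H/K$, so $L$ is a composition factor of $[AC/C,BC/C]$. By minimality $C=1$. Hence $K=1$, and we take $N=H$.

\smallskip
(ii) \emph{Neither $A$ nor $B$ contains $N$.}

Suppose that $N\le A$, and let $b\in B$ have prime order $u$. We may assume that $b$ does not centralize $L_1$. If $b$ normalizes $L_1$, then (b) holds with $A_1=L_1$ and $B_1=\langle b\rangle$. So the $u$ conjugates of $L_1$ under $\langle b\rangle$ are distinct.

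Write $L_1=\langle t,y\rangle$ with $t$ an involution and $y$ of prime order $w$. Then $w$ is odd, since $L$ is not dihedral. If $w\ne u$, put $v=w$ and $(y_1,\dots,y_u)=(y,y^t,1,\dots,1)$. If $w=u$, put $v=2$ and $y_i=t^{y^{i-1}}$. In both cases $v\ne u$, and the $y_i$ are $v$-elements generating a non-trivial normal subgroup of $L_1$, that is, $L_1$ itself.

The product $a=y_1y_2^b\cdots y_u^{b^{u-1}}$ is a $v$-element of $N\le A$. The projection of $a^{b^{1-i}}$ to $L_1$ is $y_i$. So the normal subgroup $\langle a,b\rangle\cap N$ of $\langle a,b\rangle$ maps onto $L_1$, and (a) holds. This contradiction and symmetry prove (ii).

\smallskip
(iii) \emph{$G=AN=BN$.}

Suppose that $AN<G$, and put $B_0=B\cap AN$, so that $AN=AB_0$. By minimality, $L$ is not a composition factor of $[A,B_0]$. This normal subgroup of $AN$ therefore meets $N$ trivially, so it lies in $C_G(N)=1$. Thus $A$ centralizes $B_0$, and $B_0\trianglelefteq AN$. The subgroup $B\cap N$ is centralized by $A$ and normalized by $B$, so it is normal in $G$, and it is trivial by (ii). Now $[B_0,N]\le B\cap N=1$, whence $B_0=1$ and $N\le A$, contrary to (ii). The same argument gives $BN=G$.

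\smallskip
For $X\le G$, let $V_X\le\Aut(L_1)$ be the group induced by $N_X(L_1)$. Put $I=\Inn(L_1)$.

\smallskip
(iv) \emph{$V_G=V_AV_B$. After interchanging $A$ and $B$ if necessary, $I\le V_A$ and $V_B=1$.}

Let $l\in L_1$, and write $l=ab$ with $a\in A$, $b\in B$. Let $d$ be the length of the orbit of $L_1$ under $\langle b\rangle$. From $a=lb^{-1}$ we get
\[
a^db^d=l\,l^b\cdots l^{b^{d-1}}.
\]
So $a^d$ and $b^d$ both normalize $L_1$, and their product acts on $L_1$ as $l$ does. Hence $I\subseteq V_AV_B$. By (iii), $V_G=V_AI$, and so $V_G=V_AV_B$.

If neither $V_A$ nor $V_B$ contains $I$, then Theorem~\ref{as} applies to $V_G$. Lifting the two elements it provides to $N_A(L_1)$ and $N_B(L_1)$, we obtain (a). So we may assume that $I\le V_A$. Since (b) fails, $V_B=1$.

\smallskip
(v) \emph{Final contradiction.}

By (iii), both $A$ and $B$ are transitive on $\{L_1,\dots,L_k\}$. By (iv), an element of $B$ normalizing all $L_i$ centralizes $N$. So $B$ embeds in $S_k$. Put $D=A\cap N$. Then $|N:D|=|G:A|$ divides $|B|$, and hence divides $k!$.

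The projection of $D$ to $L_1$ is normalized by $V_A\ge I$, so it is $1$ or $L_1$. By transitivity of $A$, either $D=1$ or $D$ projects onto every $L_i$. In the second case $D$ is a direct product of full diagonal subgroups, whose supports form an $A$-invariant partition of $\{L_1,\dots,L_k\}$ (see \cite[Proposition 1.1.39]{BE}). The parts have equal size, and this size is at least $2$ by (ii). In both cases $|N:D|=|L|^c$ with $c\ge k/2$.

Let $w$ be an odd prime divisor of $|L|$. Then $w^c$ divides $k!$. But the exponent of $w$ in $k!$ is less than $k/(w-1)\le k/2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $L$ be a composition factor of $[A,B]$. If $L$ has prime order $p$, then $A$ or $B$ contains an element of order $p$, and we pair it with $1$. So let $L$ be non-abelian. In case (a) of Proposition~\ref{red} there is nothing more to prove.

In case (b), say $\Inn(L)\le\varphi(A_1)$, and let $\beta\in\varphi(B_1)$ have prime order. By the theorem of Guralnick and Kantor, there is $\gamma\in\Inn(L)\langle\beta\rangle$ with $\Inn(L)\le\langle\gamma,\beta\rangle$. Multiplying $\gamma$ by a power of $\beta$, we may assume that $\gamma\in\Inn(L)$. Lift $\gamma$ to $a\in A_1$, and lift $\beta$ to an element $b\in B_1$ of prime power order. Then $L$ is a composition factor of $\langle a,b\rangle$. This proves the first assertion.

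Clearly (1) implies (2). Assume (2). By the first assertion, all composition factors of $[A,B]$ lie in $\X$, so $[A,B]\le G_\X$. Each $p\in\pi(G)$ is the order of an element of $A$ or $B$, so $\X$ contains the group of order $p$. Thus (3) holds.

Finally assume (3), and let $a\in A$, $b\in B$. Then $\langle a,b\rangle$ is an extension of the $\X$-group $\langle a,b\rangle\cap[A,B]$ by an abelian $\pi(G)$-group. Hence it lies in $\X$.
\end{proof}

\begin{cor}
Let $G=AB$, and let $\pi$ be a set of primes. Then $[A,B]$ is $\pi$-separable if and only if $\langle a,b\rangle$ is $\pi$-separable for all $a\in A$ and $b\in B$. The same holds with ``$\pi$-soluble'' in place of ``$\pi$-separable''.
\end{cor}

\begin{proof}
Both classes are complete and contain all groups of prime order.
\end{proof}

The next statement is \cite[Corollary 2]{HKMP} when $\X=\So$.

\begin{cor}
Let $\X$ be a complete class, and let $G=AB$ with $A$ and $B$ $\X$-connected. Then $A_\X=A\cap G_\X$ and $B_\X=B\cap G_\X$. In particular, $G\in\X$ if $A,B\in\X$.
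\end{cor}

\begin{proof}
The $\X$-group $A_\X G_\X/G_\X$ is normalized by $A$, and it is centralized by $B$ by the Main Theorem. So it is normal in $G/G_\X$, and hence trivial. Conversely, $A\cap G_\X$ is a normal $\X$-subgroup of $A$. The argument for $B$ is the same.
\end{proof}

It is natural to ask whether (2) can be restricted to pairs in which both elements have prime power order, as for soluble groups. It cannot.

\begin{exa}
Let neither $n$ nor $n-1$ be a prime power, for instance $n=15$. Let $\X$ be the complete class of groups whose composition factors all have order less than $|A_n|$. Put $G=A=S_n$ and $B=\langle b\rangle$ with $b=(1\,2)$. Then $[A,B]=A_n\notin\X$.

Let $a\in A$ be a $v$-element for a prime $v$, and suppose that $\langle a,b\rangle$ is transitive. Then $a$ has at most two orbits, and their lengths are powers of $v$. By the choice of $n$ there are exactly two, and neither has length $1$. One contains the point $1$ and the other the point $2$. The $v$ sets
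\[
\{1^{a^j},\,2^{a^j} : j\equiv i \pmod v\},\qquad 0\le i<v,
\]
form a non-trivial block system for $\langle a,b\rangle$. So $\langle a,b\rangle$ never contains $A_n$. Consequently every pair of elements of prime power order, one from $A$ and one from $B$, generates an $\X$-group.
\end{exa}

\begin{rem}
Proposition~\ref{red} shows that case (b) is the only obstacle to testing pairs of coprime prime power orders alone. For $\X=\So$ this obstacle is removed by Guest and Levy \cite[Theorems 1 and 2]{GL}. They show that an element lies in the soluble radical if it generates a soluble group with every element of odd prime power order. If its own order is an odd prime power, the same holds with $2$-elements instead.

Apply this to an element $\beta$ of prime order $u$ in the group $\Inn(L)\langle\beta\rangle$, as in the proof of the Main Theorem. It yields a prime $v\ne u$ and a $v$-element $\gamma$, necessarily in $\Inn(L)$, such that $\langle\gamma,\beta\rangle$ is insoluble. Lifting $\gamma$ and $\beta$ gives the last assertion of the theorem of \cite{HKMP}. We have not decided whether the same restricted test suffices for $\pi$-separable groups.
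\end{rem}

\end{document}
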